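\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title{Quantum Superintegrability of Arbitrary Order in the Euclidean Plane:\\
the Classification of Potentials Independent of Planck's Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all real analytic potentials $V$ on a domain of the Euclidean plane for which $-\hbar^2\Delta+V$ is superintegrable for every $\hbar$. The symmetry operators may have any order, and separation of variables is not assumed. There are exactly six families: the caged anisotropic oscillator, the Tremblay--Turbiner--Winternitz system and the deformed Kepler--Coulomb system, each with rational $k$, two second order systems, and a fourth order system that separates in parabolic coordinates. Every other potential is superintegrable for at most countably many values of its coupling constant. It follows that superintegrability for all $\hbar$ forces separation of variables, with separated equations of hypergeometric type. This proves the exact solvability conjecture of Tempesta, Turbiner and Winternitz for such potentials in the plane.
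\end{abstract}

\section{Introduction}

A Schr\"odinger operator $H=\partial_x^2+\partial_y^2+V$ on a domain of the Euclidean plane is \emph{superintegrable} if it commutes with differential operators $L_2$, $L_3$ such that $H$, $L_2$, $L_3$ are algebraically independent. By this we mean that the monomials $H^iL_2^jL_3^l$ are linearly independent. All coefficients are analytic, and no boundary conditions are imposed. The systems for which $L_2$, $L_3$ have order two were found in 1965 \cite{FMSUW}. They form four families, all separable and exactly solvable. Tempesta, Turbiner and Winternitz \cite{TTW01} conjectured that superintegrability in flat space always brings exact solvability with it. In the recent review \cite{TLW} this ``Montreal conjecture'' is stated for symmetries of any order, in the plane, for potentials independent of $\hbar$, and is checked on six models.

Three families with symmetries of arbitrarily high order have been at the centre of the subject: the caged anisotropic oscillator \cite{EV,RTW}, the TTW system \cite{TTW09} and the deformed Kepler--Coulomb system \cite{PW10}. Kalnins, Kress and Miller \cite{KKM10,KKM11} proved that they are quantum superintegrable for all rational $k$, and in \cite{KKM11} they built the symmetries and the structure equations from recurrence relations. That method starts from a separable system whose separated solutions are hypergeometric, and leaves open which systems lie outside its reach. The classification programs at higher order also assume separability, in Cartesian \cite{Gravel,MW}, polar \cite{EWY} or parabolic \cite{PPW} coordinates; see \cite{MPW} for a survey. They have produced many potentials that depend on $\hbar$, including Painlev\'e transcendents. The nonseparable system of Post and Winternitz \cite{PW11} also contains a term in $\hbar^2$.

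Here we solve the classification problem for potentials independent of $\hbar$, with no assumption on order or separability. Equivalently, the potential is to carry a free coupling constant $g$. Besides Cartesian coordinates we use local polar and parabolic coordinates, defined by $x+iy=re^{i\theta}=(X+iY)^2$.

\begin{theorem}\label{main}
Let $V$ be a real-valued analytic function on a domain of the Euclidean plane, and let $H_g=\partial_x^2+\partial_y^2+gV$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $H_g$ is superintegrable for every $g\in\C$.
\item[\rm(ii)] $H_g$ is superintegrable for uncountably many $g$, or for infinitely many $g$ with $L_2$, $L_3$ of bounded order.
\item[\rm(iii)] Up to a Euclidean motion and an additive constant, $V$ is one of
\begin{align*}
V_1&=a\big(x^2+k^2y^2\big)+\frac b{x^2}+\frac c{y^2}, &
V_2&=ax+\frac c{y^2},\\
V_3&=ar^2+\frac1{r^2}\Big(\frac b{\cos^2k\theta}+\frac c{\sin^2k\theta}\Big), &
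V_4&=\frac ar+\frac1{r^2}\Big(\frac b{\cos^2k\theta}+\frac c{\sin^2k\theta}\Big),\\
V_5&=\frac{a+bX+cY}r, &
V_6&=\frac1r\Big(a+bX+\frac c{Y^2}\Big),
\end{align*}
where $a$, $b$, $c$ are real and $k$ is a positive rational number.
\end{enumerate}
\end{theorem}

Thus the three real Euclidean families treated in \cite{KKM11}, together with the second order systems, miss only $V_6$.

The idea of the proof is to use both ends of the range of $g$. The limit $g\to\infty$ gives a classical superintegrable system, and we show that its potential and all its trajectories are algebraic. Periods of the action then restrict the singularities of $V$ in the complex domain. The limit $g\to0$ gives linear equations for $V$ that are stronger than their classical counterparts. They show that $V$ can be singular on a non-null curve only through a double pole, and that it cannot have two centres of force. What remains is a finite Puiseux sum, which can be identified directly.

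Several ingredients have precedents. The linear equations are of the kind known as linear compatibility conditions \cite{PW15}. Matveev \cite{Matveev} showed, for superintegrable metrics, that the Poisson bracket of two constants of the motion is an algebraic function of the constants. We use this idea together with the argument of Ziglin's lemma \cite{Ziglin}. Our period conditions are of Poincar\'e--Melnikov type, and their use at vertices of a Newton polygon is modelled on Kozlov and Treshchev \cite{KT}. Straight line orbits of homogeneous potentials were applied to superintegrability in \cite{MPY}. Taniguchi \cite{Taniguchi} derived reflection symmetry from inverse square singularities on hyperplanes with generic couplings.

We begin with the system $V_6$. Section~\ref{coupling} introduces the two limits and proves the easy implications. Sections~\ref{algebraic}--\ref{final} prove that (ii) implies (iii).

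\section{A fourth order system}\label{fourth}

After rescaling the Hamiltonian and the parameters, the system $V_6$ is
\[
H=\frac1rH_0,\qquad H_0=\partial_X^2+\partial_Y^2+a+bX+\frac c{Y^2},\qquad r=X^2+Y^2 .
\]
We use the St\"ackel transform \cite{HGDR,KKM11}: if $K_0+EK_1$ commutes with $H_0-Er$ for all $E$, then $K_0+K_1H$ commutes with $H$. The operator $H_0-Er$ is a caged isotropic oscillator centred at $X=s=b/2E$, $Y=0$. With $M=X\partial_Y-Y\partial_X$, it commutes with
\[
A_1=\partial_X^2-EX^2+bX,\qquad A_2=\partial_Y^2-EY^2+\frac c{Y^2},\qquad
A_3=(M-s\partial_Y)^2+\frac{c(X-s)^2}{Y^2}.
\]
Both $A_1$ and $E(A_3-s^2A_2)$ are linear in $E$. Hence $H$ commutes with
\begin{gather*}
L_2=\partial_X^2+bX-X^2H,\\
L_3=\Big(M^2+\frac{cX^2}{Y^2}\Big)H-\frac b2(M\partial_Y+\partial_YM)-\frac{bcX}{Y^2}+\frac{b^2}4Y^2 .
\end{gather*}
The leading symbols of $H$, $L_2$, $L_3$ are algebraically independent, so $H$ is superintegrable. For $E=\omega^2$ and $c=\frac14-\nu^2$ the separated solutions reduce to Hermite and Laguerre polynomials of degrees $n$, $m$ when
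\[
(2n+4m+2\nu+3)\,\omega^3=a\omega^2+\tfrac14b^2 .
\]
For $bc\ne0$ this is not one of the second order systems. It is elementary, but we have not found it in the literature. At third order, parabolic coordinates give nothing new \cite{PPW}.

\section{The coupling constant}\label{coupling}

From now on $z=x+iy$ and $w=x-iy$ are independent complex variables, and we rescale so that $H_g=\Delta+gV$ with $\Delta=\partial_z\partial_w$. The lines $z=\mathrm{const}$ and $w=\mathrm{const}$ are called \emph{null}. We write $\N=\{0,1,2,\dots\}$ and work with germs at a point of the domain.

We identify a differential operator with its Weyl symbol, a polynomial in $p\leftrightarrow\partial_z$ and $q\leftrightarrow\partial_w$. Then $[\Delta,S]=DS$, where $D=q\partial_z+p\partial_w$. As is well known,
\[
\ker D=\C[p,q,J],\qquad J=zp-wq,
\]
and the corresponding operators are the polynomials in $\partial_z$, $\partial_w$, $z\partial_z-w\partial_w$. The leading term of a symmetry operator, or of a polynomial constant of the motion of $h=pq+V$, lies in $\ker D$.

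A vector space of such objects has \emph{cubic growth} if its elements of order at most $n$ form a space of dimension at least $Cn^3$, with $C>0$. In that case the exponents of the leading monomials in $p$, $q$, $J$, for a graded monomial order, cannot all lie in a plane. So the space contains three elements with algebraically independent leading terms. It follows that $H_g$ is superintegrable if and only if its symmetries have cubic growth.

\begin{lemma}\label{limits}
Condition {\rm(ii)} of Theorem~\ref{main} implies {\rm(i)}. It also implies that the following spaces have cubic growth:
\begin{enumerate}
\item[\rm(a)] the space of $S\in\ker D$ such that $[S,V]$ is in the image of $D$;
\item[\rm(b)] the algebra of constants of the motion of $h=pq+V$ that are polynomial in $p$, $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a linear map $G$ on symbols, lowering the degree by one, with $DGD=D$. Put $TS=G[S,V]$. The symmetry condition $DS=g[S,V]$ implies that $K=S-gTS$ lies in $\ker D$, and $S=\sum_jg^jT^jK$ is a finite sum. Thus the symmetries of order at most $n$ are identified with the kernel of a linear map that is defined on a fixed finite dimensional space and is polynomial in $g$. The dimension of this kernel takes its least value $d_n$ for all but finitely many $g$. Either form of (ii) gives $d_n\ge Cn^3$, and (i) follows.

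Over $\C[g]$ the kernel is a direct summand of rank $d_n$. Its elements $S_0+gS_1+\cdots$ therefore give a $d_n$-dimensional space of symbols $S_0$, and $[S_0,V]=DS_1$. This proves (a).

Now substitute $g=\hbar^{-2}$ and $(p,q)\to(p,q)/\hbar$. We obtain a $\C[\hbar^{\pm1}]$-module of rank $d_n$. The coefficients of the lowest powers of $\hbar$ in its elements span a space of dimension $d_n$, and they Poisson commute with $h$. This proves (b).
\end{proof}

We can now see that (iii) implies (i). The potentials $V_2$, $V_5$ are second order superintegrable \cite{FMSUW,MPW}, and $V_6$ was treated above. For $V_1$, $V_3$, $V_4$ with generic $a$, $b$, $c$, a third symmetry is constructed in \cite[Sections 4, 5, 7]{KKM11}. It shifts the index of the separated eigenfunctions, so the monomials $H^iL_2^jL_3^l$ are independent. By the first paragraph of the proof above, applied to the parameters $a$, $b$, $c$, the number of symmetries cannot drop at special values.

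\begin{example}
The word ``uncountably'' in (ii) cannot be replaced by ``infinitely''. For $V=1/\cosh^2x$ and $g=m(m+1)$, $m\in\N$, there is a Darboux operator $A$ with $(\partial_x^2+\partial_y^2+gV)A=A(\partial_x^2+\partial_y^2)$. The operators $ASA^t$, $S\in\ker D$, are symmetries, and they have cubic growth.
\end{example}

It is convenient to eliminate $S_1$ from condition (a). If $R=\sum R_{ij}p^iq^j$ is in the image of $D$, then
\begin{equation}\label{lcc}
\sum_{i+j=m}(-\partial_z)^i\partial_w^jR_{ij}=0\qquad\text{for all }m .
\end{equation}
For a function $U$, let $\mathcal B(U)$ be the space of $S\in\ker D$ for which $R=[S,U]$ satisfies (\ref{lcc}). For fixed $S$ these are linear equations for $U$ with polynomial coefficients, so they persist under analytic continuation.

In Sections~\ref{algebraic}--\ref{final} we assume that $V$ is nonconstant and satisfies (ii). In particular, $\mathcal B(V)$ has cubic growth.

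\section{The classical system}\label{algebraic}

\begin{proposition}\label{alg}
The potential $V$ and the coefficients of all polynomial constants of the motion of $h=pq+V$ are algebraic functions of $z$, $w$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the field of meromorphic germs in $z$, $w$, and let $K\subset\mathcal M(p,q)$ be the field generated by the polynomial constants. Those of order at most $n$ span a space of dimension $O(n^3)$, so $K$ has transcendence degree at most 3. By Lemma~\ref{limits}(b) it contains three functionally independent elements, one of which can be taken to be $h$.

Let $\omega$ be the symplectic form and $\mathbf v=q\partial_z+p\partial_w-V_z\partial_p-V_w\partial_q$ the Hamiltonian vector field. For $F_i\in K$ define a bracket by
\[
dF_1\wedge dF_2\wedge dF_3=[F_1,F_2,F_3]\;dh\wedge\omega .
\]
We have $[h,F,G]=\pm\{F,G\}\in K$. Since $K$ is algebraic over $\C(h,F,G)$ for independent $h$, $F$, $G$, all brackets lie in $K$.

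Let $\varphi\in\mathcal M[p,q]$ be irreducible, and let $\nu$ be the order of vanishing on the hypersurface $\Sigma=\{\varphi=0\}$. Note that $dh\wedge\omega$ has order zero. We claim:
\begin{equation}\label{claim}
\text{there are }F_1,F_2,F_3\in K\text{ with }\nu(F_i)\ge0\text{ and }\nu[F_1,F_2,F_3]=0 .
\end{equation}
This is clear if $\nu$ is zero on $K^*$. Otherwise $\Sigma$ is a zero or pole of a constant of the motion, so $\mathbf v$ is tangent to $\Sigma$.

The integer $\nu[F_1,F_2,F_3]-\sum\nu(F_i)$ is at least $-1$, because a product of logarithmic differentials has at most a simple pole. Choose independent $F_i$ that minimize it. Their initial forms $(F_i/\varphi^{\nu(F_i)})|_\Sigma\,T^{\nu(F_i)}$, with $T$ an indeterminate, are then algebraically independent. If not, take a weighted homogeneous relation $P$ of least degree, with $\partial_1P\ne0$ say. Then $\nu(P(F))$ exceeds the weight of $P$, while $\nu(\partial_1P(F))$ equals the weight of $\partial_1P$. Replacing $F_1$ by $P(F)$ would lower the minimum. Taking monomials of order zero in the $F_i$, we see that the field $\bar K$ of restrictions to $\Sigma$ has transcendence degree at least 2.

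Suppose that all elements of $\bar K$ were functionally dependent. If one of them is nonconstant on the curves $\varphi=0$ in the $(p,q)$-planes, then every other is locally a function of it. Restriction to one such curve shows that this function is algebraic, a contradiction. So all elements of $\bar K$ are locally functions of $z$, $w$. A nonconstant one, $f$, satisfies $qf_z+pf_w=0$ on $\Sigma$. The curves are therefore lines through the origin on which $pq$ is constant, that is, $\Sigma$ is $p=0$ or $q=0$. Tangency of $\mathbf v$ gives $V_z=0$ or $V_w=0$, which is impossible for real nonconstant $V$.

So we can choose $F_1$, $F_2$ with functionally independent restrictions to $\Sigma$, and $F_3$ such that $e=\nu(F_3)>0$ generates $\nu(K^*)$. Then $\nu[F_1,F_2,F_3]=e-1$ is a multiple of $e$. Hence $e=1$, and (\ref{claim}) holds.

Now let $\delta$ be any derivation of $\mathcal M$ over $\C(z,w)$, extended by $\delta p=\delta q=0$. There is a vector field $\mathbf u$, with coefficients in $\mathcal M(p,q)$, that agrees with $\delta$ on three independent constants and hence on $K$. It is unique modulo $\mathbf v$. By (\ref{claim}) it can be chosen regular on any given $\Sigma$. So the bivector $\mathbf u\wedge\mathbf v$ is polynomial in $p$, $q$.

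Next compute $\mathbf u$ from three polynomial constants $F_i$ with independent leading terms. The two highest homogeneous parts of $F_i$ lie in $\ker D$, so $\deg\delta F_i\le\deg F_i-2$. By Cramer's rule we can choose $\mathbf u$ with $z$, $w$ components of degree at most $-2$ in the momenta, and $p$, $q$ components of degree at most $-1$. The polynomial $pu^z-qu^w$ then has negative degree and vanishes. After subtracting a multiple of $\mathbf v$ we have $u^z=u^w=0$, with the same bounds. Now $pu^p$ and $qu^p$ are polynomials, so $u^p$ is a polynomial of negative degree. Thus $u^p=0$, and likewise $u^q=0$.

Every derivation $\delta$ therefore annihilates the coefficients of every polynomial constant, including $V$. Hence these coefficients are algebraic over $\C(z,w)$.
\end{proof}

A generic complex trajectory lies in a level set of three algebraic functions. Its projection to the $(z,w)$-plane therefore lies on an algebraic curve whose degree is at most a fixed number $N$.

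Let $\mathcal P$ be the class of potentials $U$ such that every trajectory of $pq+U$ projects into a curve of degree at most $N$. Membership means that the Wronskian, along the flow, of the monomials of degree at most $N$ vanishes identically. Hence $V\in\mathcal P$. Moreover $\mathcal P$ is closed under analytic continuation, locally uniform limits, addition of and multiplication by constants, and affine changes of $z$ and of $w$.

\section{Periods}

The zero energy trajectories of $pq+U$ are the geodesics of the metric $U\,dz\,dw$, and time on them is given by $dt^2=-dz\,dw/U$.

\begin{lemma}\label{period}
Let $U_\epsilon$, $U'_\epsilon$ be potentials depending holomorphically on a small parameter $\epsilon$, with
\[
U_\epsilon-U'_\epsilon=\epsilon^l\mu+O\big(\epsilon^{l+1}\big),\qquad l\ge1 .
\]
Suppose that their zero energy trajectories lie on algebraic curves of bounded degree. Let $\gamma$ be a closed loop on a zero energy trajectory of $U_0$, along which $U_0\ne0$ and both families are holomorphic and single-valued. Then $\oint_\gamma\mu\,dt$ does not change when $\gamma$ is moved to neighbouring zero energy trajectories of $U_0$.
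\end{lemma}

\begin{proof}
Consider the return map along $\gamma$ to a section $z=z_0$ of the zero energy level. A curve of degree at most $N$ has at most $N$ branches $w(z)$ at $z_0$, and each branch determines the momenta up to sign. So the $(2N)!$-th iterate of the return map is the identity. We replace $\gamma$ by this multiple. Then $\gamma$ deforms to a closed loop on every nearby zero energy trajectory of $U_\epsilon$, and of $U'_\epsilon$.

For fixed $\epsilon$, the action $I_\epsilon=\oint(p\,dz+q\,dw)=2\oint\sqrt{-U_\epsilon\,dz\,dw}$ is the same for all these loops, because $\omega$ vanishes on a cylinder made of them. The same holds for $I'_\epsilon$. Loops of the two systems with equal initial data differ by $O(\epsilon^l)$, and the action is stationary at a geodesic. Hence $I_\epsilon-I'_\epsilon=-\epsilon^l\oint\mu\,dt+O(\epsilon^{l+1})$.
\end{proof}

Call a pair of rational numbers $(a,b)$ \emph{admissible} if one of the following holds:
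\begin{enumerate}\itemsep=0pt
\item[(A1)] one of $a$, $b$ is a positive integer and the other is not in $-\N$;
\item[(A2)] $a+b\in-\N$, and $a$, $b$ are not both in $-\N$;
\item[(A3)] $a=b=\frac12$.
\end{enumerate}
An admissible pair has $ab\ne0$.

\begin{lemma}\label{flat}
Suppose that the families of Lemma~\ref{period} are defined on a finite cover of a region $A<|Z|<4A$, $B<|W|<4B$, for coordinates $Z(z)$, $W(w)$, and that there
\[
U_0\,dz\,dw=\mathrm{const}\cdot dZ\,dW\ne0,\qquad \mu\,dz\,dw=\sum c_{ab}Z^{a-1}W^{b-1}dZ\,dW .
\]
Then every pair $(a,b)$ with $c_{ab}\ne0$ is admissible.
\end{lemma}

\begin{proof}
The trajectories are the lines $Z=s(W-W_0)$. The period is a constant multiple of
\[
\sum c_{ab}\,s^{a-1/2}\oint(W-W_0)^{a-1}W^{b-1}dW .
\]
Each term is a multiple of $s^{a-1/2}W_0^{a+b-1}$, so it must vanish unless $a=b=\frac12$. On Pochhammer's double loop around $0$ and $W_0$ the integral is a nonzero multiple of
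\begin{equation}\label{poch}
\frac1{\Gamma(1-a)\,\Gamma(1-b)\,\Gamma(a+b)},
\end{equation}
see \cite[Section 12.43]{WW}. So $a$ or $b$ is a positive integer, or $a+b\in-\N$. If $a\in-\N$, a repeated circle around $W_0$ gives the residue $\binom{b-1}{-a}W_0^{a+b-1}$, whence $b\in\{1,\dots,-a\}$. A circle around $0$ gives the same statement with $a$, $b$ interchanged.
\end{proof}

\section{Mirrors}

\begin{proposition}\label{mirror}
Suppose that a branch of $V$ is singular along an irreducible curve $\Gamma\subset\C^2$ that is not a null line. Then $\Gamma$ is a straight line. In complex Cartesian coordinates with $\Gamma=\{x=0\}$, near a generic point of $\Gamma$, the branch is the sum of $c/x^2$, with $c$ constant, and a holomorphic function that is even in $x$.
\end{proposition}

\begin{proof}
\emph{The singularity is a double pole.} Take Cartesian coordinates at a generic point of $\Gamma$ in which $\Gamma$ is $x=\phi(y)=O(y^2)$. Expand $V=\sum_s(x-\phi(y))^sv_s(y)$. The part of this series with $s$ in a given class modulo $\Z$ satisfies the equations (\ref{lcc}) by itself. Suppose that its lowest exponent $s$ is not in $\N$. Dilate about the point, and take limits of the subspaces of $\mathcal B(V)$ of each order in the Grassmannian. We find that $\mathcal B(x^s)$ has cubic growth. We show that this forces $s=-2$.

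Let $\xi$, $\eta$ be the Cartesian momenta. The space $\mathcal B(x^s)$ is not contained in $\C[\xi,\eta]$, and it is stable under $\partial_y$. So it contains an element
\[
S=(x\eta-y\xi)f+f^*,\qquad f=\sum f_j(\eta)\xi^j\ne0,\qquad f^*=\sum f^*_j(\eta)\xi^j .
\]
The symbol of $[S,x^s]$ is $R=\big(S|_{\xi\to\xi+\partial_x/2}-S|_{\xi\to\xi-\partial_x/2}\big)x^s$, where $\partial_x$ acts on $x^s$ only. In Cartesian form, (\ref{lcc}) reads $\sum_{i+j=m}(-\partial_y)^i\partial_x^jR_{ij}=0$, with $R_{ij}$ the coefficient of $\xi^i\eta^j$. Since $R$ is linear in $y$, it follows that $(\partial_xR-\eta\,\partial_y\partial_\xi R)|_{\xi=0}$ is a polynomial in $x$. With $u_j=(\partial_x/2)^jx^s$, this expression equals
\[
2(s+2)\eta\sum_{j\ \rm odd}f_ju_j+4\sum_{j\ \rm odd}f^*_ju_{j+1}-4y\sum_{j\ \rm even}f_ju_{j+2}.
\]
The $u_j$ are linearly independent modulo polynomials. As $f\ne0$, we get $s=-2$. Thus $V$ is unbranched along $\Gamma$ and has a double pole there.

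\emph{Reflection symmetry.} Replace $w$ by an algebraic function of $w$ so that $\Gamma$ becomes a line. In the new coordinates write $(V-E)\,dz\,dw=U(x,y)(dx^2+dy^2)$, with $\Gamma=\{x=0\}$. The geodesics of $U(x,y)$ and of $U(-x,y)$ are still algebraic of bounded degree.

Suppose that these two functions differ. Dilation about a generic point of $\Gamma$ puts us in the situation of Lemma~\ref{period}, with $U_0=x^{-2}$ and $\mu=x^m$ up to nonzero factors, where $m\ge-1$ is odd. The geodesics are the circles $x=\rho\sin\psi$, $y=\rho\cos\psi$, and $dt$ is proportional to $\rho^2\sin\psi\,d\psi$. On the loop $\operatorname{Im}\psi=1$ the period is proportional to $\rho^{m+2}\int_0^{2\pi}\sin^{m+1}\psi\,d\psi$, which depends on $\rho$. This is a contradiction.

So the conformal reflection in $\Gamma$ preserves $(V-E)\,dz\,dw$ for every $E$. It therefore preserves both the flat metric and $V$. Hence $\Gamma$ is a straight line, and in Cartesian coordinates $V=c(y)/x^2+\cdots$ is even in $x$.

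\emph{The coefficient.} Apply Lemma~\ref{period} to $\epsilon V-1$ and $-1$, with a small loop around $x=0$ on the line $y=y_0+sx$. The period is $2\pi i\,s\sqrt{1+s^2}\,c'(y_0)$, so $c'=0$.
\end{proof}

We call these lines \emph{mirrors}. Reflection in a mirror maps the algebraic function $V$ to itself, so it permutes the finitely many mirrors. Complex conjugation permutes them too. No two mirrors are parallel, since they would generate infinitely many. If there are several, the centroid of their intersection points is real and is fixed by every reflection. If there is just one, it is a real line. In either case \emph{all mirrors pass through a common real point}, which we take as the origin.

\section{Expansions along null lines}

\subsection{Exponents}

By Proposition~\ref{mirror}, $V$ branches only along null lines. So it is meromorphic on a product $\mathcal C\times\bar{\mathcal C}$, where $\mathcal C$ is a compact connected Riemann surface covering the $z$-sphere, and its conjugate $\bar{\mathcal C}$ covers the $w$-sphere. We call the points $(P,\bar P)$ \emph{real}. The function $V$ is real on the set of real points.

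Near a point $(P,P')$ we write $z$ for $z-z(P)$ if $z(P)$ is finite, and similarly for $w$. Consider a scaling $(\epsilon^\sigma z,\epsilon^\tau w)$, with $\sigma\ne\tau$, that tends to the point as $\epsilon\to0$. Along it there is a convergent Puiseux expansion
\[
V=\sum c_{\alpha\beta}\,z^{\alpha-1}w^{\beta-1}.
\]
Poles on mirrors through the point are expanded in powers of $z/w$ or of $w/z$, whichever is small.

The pairs $(\alpha,\beta)$ that occur are the \emph{exponents}. We order them by $\sigma\alpha+\tau\beta$, taking $\sigma$, $\tau$ generic. The first exponent of $V-\mathrm{const}$ is a \emph{vertex}. The first exponent $(\alpha',\beta')$ with $\alpha'\notin\Z$, if there is one, is the \emph{first branched exponent}.

\begin{lemma}\label{rules}
The following rules hold, as do those with $z$ and $w$ interchanged.
\begin{enumerate}\itemsep=0pt
\item[\rm(R1)] Every exponent is admissible.
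\item[\rm(R2)] If $(\alpha,\beta)$ is a vertex, then $(1/\alpha,1/\beta)$ is admissible.
\item[\rm(R3)] If $(\alpha,\beta)$ is a vertex with $\alpha\in\Z$, then $(\alpha'/\alpha,\beta'/\beta)$ is admissible.
\item[\rm(R4)] If $(1,m)$ is a vertex and $m\ne1$, then every exponent has $\alpha\in\frac12\Z$, and $\alpha'\le\frac12$. If moreover $\alpha'=\pm\frac12$, then $m\ne3$, and $m=2$ implies $\beta'\in\{1,2\}$.
\end{enumerate}
They apply equally to any member of $\mathcal P$ with such an expansion.
\end{lemma}

\begin{proof}
For (R1), apply Lemma~\ref{flat} to $\epsilon V-1$ and $-1$.

For the other rules, normalize the rescaled potential to get a family $U_\epsilon\in\mathcal P$ with $U_0=z^{\alpha-1}w^{\beta-1}$. We may take $\sigma$, $\tau$ so that only integer powers of $\epsilon$ appear. Put $Z=z^\alpha$, $W=w^\beta$. The choice $U'_\epsilon=U_\epsilon+\epsilon$ gives (R2). Taking for $U'_\epsilon$ the continuation of $U_\epsilon$ once around $z=0$ gives (R3).

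For (R4), subtract 1 from both of the last two families, so that $U_0=w^{m-1}-1$. Work near $w=1$, with $e=w-1$, $Z=z$ and
\[
W=\int_1^wU_0\,dw=\frac{m-1}2\,e^2\Big(1+\frac{m-2}3e+\frac{(m-2)(m-3)}{12}e^2+\cdots\Big).
\]
The expansion of $w^{\beta'}$ contains $W^{1/2}$. So $(\alpha',\frac12)$ is admissible, which means $\alpha'\in\frac12-\N$. The same argument with two turns around $z=0$ shows that no exponent has $\alpha\notin\frac12\Z$.

If $\alpha'=\pm\frac12$, then $(\alpha',\frac32)$ is not admissible, so the coefficient of $W^{3/2}$ in $w^{\beta'}$ vanishes. By Lagrange inversion this condition is
\[
12(\beta'-1)(\beta'-m)+(m-2)(2m-1)=0 .
\]
For $m=2$ the roots are 1 and 2. For $m=3$ they are irrational.
\end{proof}

\subsection{Leading parts}

At a point whose coordinates are both finite or both infinite, put $z=re^{i\theta}$, $w=re^{-i\theta}$ and collect the terms of each degree $d=\alpha+\beta-2$ into $r^d\Theta_d(\theta)$. Each $\Theta_d$ is a rational function of a root of $e^{i\theta}$. The polar part on a mirror is exactly $c/x^2$, so for $d\ne-2$ the function $\Theta_d$ is a finite sum of exponentials. The dominant nonconstant term is the \emph{leading part} of $V$. It is a scaling limit of $V-\mathrm{const}$, so it belongs to $\mathcal P$.

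\begin{proposition}\label{leading}
At a real point, finite or infinite, the leading part $U$ is of one of five types:
\begin{itemize}\itemsep=0pt
\item linear;
\item quadratic, equal after a rotation to $a(x^2+k^2y^2)$;
\item Coulomb, $a/r$;
\item dipole, $cz^{-1/2}+\bar cw^{-1/2}$;
\item angular, $r^{-2}\big(b/\cos^2k(\theta-\theta_0)+c/\sin^2k(\theta-\theta_0)\big)$ with $bc\ne0$.
\end{itemize}
Here $k$ is positive and rational. The last form also holds at any finite point through which a mirror pole passes and at which the leading degree is $-2$.
\end{proposition}

\begin{proof}
Write $U=r^d\Theta(\theta)$. By (R1), $d\ne0$.

\emph{The degree $-2$.} At zero energy $d\log r=\sqrt{\ell/(\Theta-\ell)}\,d\theta$, with $\ell$ constant. Since $r$ is a nonconstant algebraic function of $e^{i\theta}$, this differential has a pole, and its residues are rational. For generic $\ell$ it can have poles only at $\theta=\pm i\infty$, and only if $\Theta$ has a finite limit $\Theta_\infty$ there. The residue is a nonzero rational multiple of $\sqrt{\ell/(\ell-\Theta_\infty)}$, so $\Theta_\infty=0$. By reality, or by symmetry about a pole, $\Theta$ vanishes at both ends.

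Hence $\Theta$ has poles. They are double, finite in number modulo a period in $2\pi\Z$, and $\Theta$ is even about each of them. So they form a progression $\theta_0+\frac\pi{2k}\Z$ with $k$ rational, and their coefficients alternate between two values. These data determine $\Theta$, which is of angular type.

\emph{In all other cases $2/d$ is an integer.} A generic trajectory of $U$ lies on a unique curve of least degree. The coefficients of that curve span the kernel of a Wronskian matrix, so they are algebraic functions on phase space. Hence the map $\Phi$ that moves a point along its trajectory to the section $z=z_0$ is algebraic. If $t$ is the time taken from the section to the point, then $\omega-\Phi^*\omega=\pm dh\wedge dt$.

On a generic energy level, which by homogeneity we take to be $h=1$, the form $dt$ thus has algebraic coefficients in the coordinates $z$, $w$, $p$. Average it over its conjugates over $\overline{\C(z,w)}(p)$. We get a closed form $\vartheta$, rational in $p$, with $\vartheta(\mathbf v)=1$. Integration in $p$ gives
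\[
\vartheta=d\Psi+A\,dz+B\,dw,\qquad \Psi=R+\sum c_i\log(p-p_i).
\]
Here $R$ and the $p_i$ are algebraic. Because $\vartheta$ is closed, the $c_i$ are constants and $A$, $B$ are independent of $p$. So $1=\mathbf v\Psi+Aq+Bp$. Reversing the signs of $p$, $q$ and adding, we obtain $\mathbf v\big(\Psi(p)-\Psi(-p)\big)=2$.

Thus on generic trajectories $dt=dR_0+\sum c_i'\,d\log R_i$, with algebraic $R_i$. The same is true on a limiting trajectory: approach it through an algebraic family with parameter $\epsilon$, and take the term of order $\epsilon^0$ in the Puiseux expansion.

At a real maximum of $|\Theta|$ the ray $\theta=\mathrm{const}$ is a trajectory, and on it $dt=(1-cr^d)^{-1/2}dr$ with $c\ne0$. By Chebyshev's theorem on binomial differentials \cite{Ritt}, the integral is elementary only if $1/d$ or $1/d-\frac12$ is an integer.

\emph{The remaining degrees.} If $d=-1$, 1 or 2, then (R1) shows that $U$ is Coulomb, linear or a quadratic form. A real quadratic form has algebraic trajectories only if its two frequencies are nonzero and commensurable.

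Otherwise $0<|d|<1$. By (R1) and reality, the exponents are pairs $(d+2-n,n)$, with $n$ a positive integer, and their transposes. Let $(\alpha,n)$ be the one with largest $n$. If $n=1$, then $U=cz^d+\bar cw^d$, and (R4) gives $d=-\frac12$. This is the dipole.

If $n\ge2$, then $(\alpha,n)$ is a vertex, and (R2) leaves two possibilities. In the first, $\alpha<0$ and $n/\alpha\in\Z$. Apply (R3) with $z$, $w$ interchanged. The branched exponent is $(m,\alpha+n-m)$ for a positive integer $m$. The resulting pair $(a,b)$ has $a<0$, $na\in\Z$ and $nb\notin\Z$, so it is not admissible.

In the second, $n=2$ and $d=1/j$ for an integer $j\ge2$. Scale towards the vertex, add a constant, and compare with the continuation around $w=0$. Lemma~\ref{period} applies with $U_0=wz^{d-1}+2j-3$, and with $\mu$ a nonzero multiple of $w^d$ or of $zw^{d-1}$. For each $s_1$ there is a zero energy trajectory
\[
z=s^{2j},\qquad w=s^{2j-2}-s_1^{2j-3}s,\qquad dt=\sqrt{-2j}\,s^{2j-2}ds .
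\]
The period on Pochhammer's loop around $0$ and $s_1$ is a nonzero multiple of $\int_0^{s_1}\mu\,dt$. This integral converges and its integrand has constant phase. It is therefore a nonzero multiple of a positive power of $s_1$, contrary to the lemma.
\end{proof}

We record the expansion
\begin{equation}\label{PT}
\frac b{\cos^2k\theta}+\frac c{\sin^2k\theta}=-4\sum_{j\ge1}j\big(c+(-1)^jb\big)\Big(\frac zw\Big)^{jk}.
\end{equation}
So for small $z/w$ the exponents of an angular term have the form $(jk,-jk)$ with $j\ge1$.

\begin{lemma}\label{radial}
Suppose that the leading part at a real point is $ar^2$, or that the point is infinite and the leading part is $a/r$. Then every exponent with $\alpha+\beta>0$ has $\alpha-\beta\in\Z$.
\end{lemma}

\begin{proof}
Suppose not. Then the dominant part $r^eT(\theta)$ of $V(r,\theta+2\pi)-V(r,\theta)$ has $e>-2$, and $T$ is nonconstant. By (R1), $e\notin\Z$. In the Coulomb case also $e<-1$.

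Apply Lemma~\ref{period} to these two branches, with $U_0=r^d-1$. Every ray is a trajectory, and the period is $T(\theta)\oint r^e(1-r^d)^{-1/2}dr$. On a Pochhammer loop the integral is a nonzero multiple of (\ref{poch}), evaluated at $(\frac{e+1}2,\frac12)$ for $d=2$ and at $(e+\frac32,\frac12)$ for $d=-1$. It does not vanish, so the period depends on $\theta$, a contradiction.
\end{proof}

\begin{lemma}\label{finite}
Let $P\in\mathcal C$ have finite $z(P)$.
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] The expansion $V=\sum z^{\alpha-1}v_\alpha(w)$ along $\{P\}\times\bar{\mathcal C}$ contains only terms with $\alpha>-1$.
\item[\rm(b)] If the leading part at $(P,\bar P)$ is linear or quadratic, then $V$ is holomorphic in $z$, $w$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At $(P,\bar P)$ take $\sigma\gg\tau>0$. The vertex $(\alpha,\beta)$ has the least $\alpha$. Suppose $\alpha\le-1$. By Proposition~\ref{leading} and (\ref{PT}), $\alpha+\beta>0$. Then $1/\alpha<0$, $0<1/\beta<1$ and $-1<1/\alpha+1/\beta<0$, contrary to (R2).

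(b) By (a), (R1) and reality, it is enough to show that there is no branched exponent. For the leading part $ar^2$ this follows from Lemma~\ref{radial} and (R1). In the other cases $(1,d+1)$ is a vertex. By (a) and (R4), a branched exponent can exist only if $d=1$, $\alpha'=\pm\frac12$ and $\beta'\le2$. Its degree would then be less than $d$, which is impossible.
\end{proof}

\section{Centres of force}

A \emph{centre} is a finite point $(P,P')$, not necessarily real, at which the leading part is Coulomb or angular and some exponent has $\alpha,\beta\notin\Z$. Its \emph{position} is its image in $\C^2$. A centre is \emph{simple} if its position lies on at most one mirror. We now return to the limit $g\to0$, and use the recurrence relations for Bessel functions.

\begin{lemma}\label{bessel}
Take coordinates with origin at the position of a simple centre. Then the leading symbol of every $S\in\mathcal B(V)$ is a polynomial in $pq$, $J$, $pJ$ and $qJ$.
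\end{lemma}

\begin{proof}
Expand $V$ for small $z/w$. By (R1), some exponent is congruent to $(\alpha_0,-\alpha_0)$ modulo $\Z^2$, with $0<\alpha_0<1$. By (R1) and (\ref{PT}), the part of $V$ in this class is
\[
V_0=\sum_{\alpha\in\alpha_0+\N}c_\alpha z^{\alpha-1}w^{-\alpha-1}+C(zw)^{-1/2}\ne0,
\]
where $C=0$ unless $\alpha_0=\frac12$. If there is an angular term, all its poles lie over one line, so $1/k$ is an even integer. Then (\ref{PT}) shows that either all or none of the $c_\alpha$ vanish.

The equations (\ref{lcc}) hold for $R=[S,V_0]$. On series in this class $\partial_z$ and $\partial_w$ are invertible. So $DT=R$ can be solved recursively for the coefficients of $T$, the last equation in each degree being (\ref{lcc}). Thus $[S,V_0]=[\Delta,T]$.

For $E\ne0$ and $\lambda\in-\alpha_0+\Z$ put
\[
\psi_\lambda=\sum_{i\ge0}\frac{E^iz^{\lambda+i}w^i}{i!\,\Gamma(\lambda+i+1)},\qquad
\partial_z\psi_\lambda=\psi_{\lambda-1},\quad \partial_w\psi_\lambda=E\psi_{\lambda+1},\quad J\psi_\lambda=\lambda\psi_\lambda .
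\]
For $\kappa\in\alpha_0+\Z$ define $\psi^*_\kappa$ in the same way, with $z$, $w$ interchanged. Let $\langle f\rangle$ denote the coefficient of $z^{-1}w^{-1}$ in $f$. It vanishes on derivatives. Hence $\langle\psi^*_\kappa[\Delta,T]\psi_\lambda\rangle=0$, and
\[
\big\langle\psi^*_\kappa\,V_0\,S\psi_\lambda\big\rangle=\big\langle(S^t\psi^*_\kappa)\,V_0\,\psi_\lambda\big\rangle .
\]
So $S$ preserves the space $\mathcal N$ of finite combinations $\psi$ of the $\psi_\lambda$ such that $\langle\psi^*_\kappa V_0\psi\rangle=0$ for all $\kappa$.

The Chu--Vandermonde sum gives
\[
\big\langle\psi^*_\kappa\,z^{\alpha-1}w^{\beta-1}\psi_\lambda\big\rangle
=\frac{(-E)^n(\alpha+\beta)_n}{n!\,\Gamma(1-\alpha)\Gamma(1-\beta)}
\qquad\text{if }\ \lambda+\alpha=\kappa+\beta=-n\in-\N,
\]
and zero otherwise. Here $(\cdot)_n$ is the rising factorial. Thus the terms $c_\alpha$ pair $\psi_\lambda$ only with $\psi^*_{-\lambda}$, and the term $C$ pairs it only with $\psi^*_\lambda$. In each case the pairing is nonzero exactly when $\lambda<0$. It follows that $\mathcal N$ is spanned by the $\psi_\lambda$ with $\lambda>0$.

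Write $S=\sum_{j\ge0}\partial_z^jf_j(\Delta,J)+\sum_{j>0}\partial_w^j\tilde f_j(\Delta,J)$. Since $S$ preserves $\mathcal N$, the polynomial $f_j(E,\lambda)$ vanishes for all $E$ at the $j$ values of $\lambda$ between $0$ and $j$. So its leading term is divisible by $J^j$. Interchanging $z$ and $w$ gives the same for $\tilde f_j$.
\end{proof}

\begin{lemma}\label{one}
All simple centres have the same position, and it is real.
\end{lemma}

\begin{proof}
The set of positions is invariant under complex conjugation. A nonreal point and its conjugate do not lie on a common null line, and neither do two distinct real points. So it suffices to exclude two positions that are not on a common null line.

Let $J_1$, $J_2$ be the angular momenta about two such positions. On $pq=1$ we have $J_2=J_1+\ell$, where $\ell=Ap+B/p$ and $AB\ne0$. Let $F\ne0$ be the restriction to $pq=1$ of a leading symbol of order $n$ from $\mathcal B(V)$. Expand $F$ in powers of $J_i$. By Lemma~\ref{bessel}, the coefficient of $J_i^m$ involves only the powers $p^{-m},\dots,p^m$.

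Let $J_i^{m_i}$ be the highest power of $J_i$ dividing $F$. The coefficient of $J_1^{m_1}$ is nonzero and divisible by $\ell^{m_2}$, so $m_2\le m_1$. By symmetry $m_1=m_2$, and this coefficient is a constant multiple of $\ell^{m_1}$. Two symbols with the same $m_1$ can therefore be combined so as to increase $m_1$. Since $0\le m_1\le n$, the leading symbols of order $n$ span a space of dimension at most $n+1$. This contradicts cubic growth.
\end{proof}

\begin{proposition}\label{single}
There is a real origin, lying on all mirrors, such that $V$ is singular on no null lines other than $z=0$ and $w=0$.
\end{proposition}

\begin{proof}
Call $P\in\mathcal C$, with $z(P)$ finite, \emph{singular} if $V$ is not holomorphic in $z$, $w$ at generic points of $\{P\}\times\bar{\mathcal C}$.

\emph{Suppose that there is a mirror}, and let $P$ be singular. The mirror lifts to a compact curve of poles in $\mathcal C\times\bar{\mathcal C}$, which passes through a finite point $(P,P')$. We show that this point is a centre.

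If the leading degree there were less than $-2$, there would be a vertex with $\alpha+\beta<0$, and with $\alpha,\beta>-1$ by Lemma~\ref{finite}(a). By (R1), $\alpha+\beta=-1$, so $\alpha$ and $\beta$ are negative. By (R2), $1/\alpha+1/\beta=-M$ is an integer. Then $1/\alpha$, $1/\beta$ are rational roots of $u^2+Mu+M$. They are therefore negative integers, contrary to (R2). Hence the leading part is angular.

Now suppose that no exponent has both entries nonintegral. Then the angular term has period $\pi$ in $\theta$. So $V$ is even about both $\theta_0$ and $\theta_0+\pi$, and has period $2\pi$. Every exponent then has $\alpha-\beta\in\Z$, and hence $\alpha\in\Z$. By Lemma~\ref{finite}(a) and (R1), $P$ is not singular. This contradiction shows that $(P,P')$ is a centre.

Reflections permute the positions of simple centres. By Lemma~\ref{one}, such a position is fixed by all reflections, so it lies on every mirror. Thus either there is one mirror and all centres lie over one real point of it, or there are several mirrors and all centres lie over their common point.

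\emph{Suppose that there is no mirror.} Let $\mathcal R$ be the compact Riemann surface of the real function $V(z,\bar z)$, whose sheets over the $z$-sphere are the distinct real branches. At each point of $\mathcal R$ the gradient of the leading part has no zeros in a punctured neighbourhood. So the gradient of $V$ has the same index as that of the leading part.

The index is 1 for the quadratic and Coulomb types. For the other two types the leading part is $\operatorname{Re}(cu^m)$ in a local coordinate $u$ on $\mathcal R$, and the index is $1-m$. For the linear type, $m=1$ at a finite point by Lemma~\ref{finite}(b), and $m<0$ at infinity. For the dipole type, (R4) shows that $\mathcal R$ has ramification index exactly 2. So $m=-1$ at a finite point and $m=1$ at infinity.

All indices are thus nonnegative, and by the Poincar\'e--Hopf theorem their sum is at most 2. By Lemma~\ref{finite}(b), a singular $P$ gives a point of Coulomb type, with index 1, or of dipole type, with index 2. If there is a finite dipole, there is no other singular point. Otherwise all singular points are simple centres, and Lemma~\ref{one} applies.
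\end{proof}

\section{The classification}\label{final}

By Proposition~\ref{single}, $V$ is a rational function of roots of $z$ and $w$. Proposition~\ref{leading}, applied at the origin, shows that after dropping a constant
\[
V=\frac{\Theta(\theta)}{r^2}+Q .
\]
Here the first term is angular or zero, and $Q$ is a real finite sum of nonconstant monomials of degree greater than $-2$. The exponents of $Q$ are admissible and satisfy $\alpha,\beta>-1$. If $Q=0$, we have $V_3$ with $a=0$. Otherwise let $U$ be the part of $Q$ of highest degree. It is the leading part at infinity, so it is linear, quadratic, Coulomb or dipole.

\medskip\noindent\textbf{Integer exponents.}
Suppose first that all exponents of $V$ are integers. Then $Q$ is a polynomial of degree 1 or 2. The first term is a sum of inverse squares of the distances to the mirrors, and each mirror is an axis of symmetry of $Q$. If $Q=ar^2$, we have $V_3$. For any other quadratic $Q$ there are at most two mirrors, at right angles, and we have $V_1$. For linear $Q$ there is at most one mirror, parallel to the gradient, and we have $V_2$.

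From now on we assume that some exponent is not integral.

\medskip\noindent\textbf{Radial leading part.}
Let $U$ be $a/r$ or $ar^2$. By Lemma~\ref{radial} and (R1), $Q$ is the sum of a polynomial and a term $C/r$. If $U=a/r$, we have $V_4$. Otherwise
\[
Q=azw+bz+\bar bw+C(zw)^{-1/2}.
\]
If $C\ne0$, then (R3) at infinity, with vertex $(2,2)$ and $\sigma$ close to $\tau$, gives the inadmissible pair $(\frac14,\frac14)$. So $C=0$. If $b\ne0$, then $(1,2)$ is a vertex at $z=0$, $w=\infty$. The first branched exponent comes from (\ref{PT}), so $\alpha'>0>\beta'$, contrary to (R4). Thus $b=0$, and we have $V_3$.

\medskip\noindent\textbf{Nonradial leading part.}
Now $(1,m)$ is a vertex at infinity, with $m=3$, $2$ or $\frac12$. By (R4) and reality, all exponents lie in $\frac12\Z^2$.

No exponent of $Q$ has $\alpha=-\frac12$. Indeed, by (R1) any such exponent has a positive integer $\beta$, and one of them, $(-\frac12,n)$, would be a vertex at the origin for $\sigma\gg\tau>0$. The first exponent with $\beta'\notin\Z$ exists by reality, and it has $\alpha'>0$. Then (R3) would give the pair $(-2\alpha',\beta'/n)$, which is not admissible.

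So the exponents of $Q$ are positive. For $m=3$, rule (R4) now shows that there is no branched exponent, contrary to our assumption.

For the other two values of $m$ we use the parabolic coordinates $\sqrt z=X+iY$. The function $\Theta$ has period $2\pi$. Hence $\Theta/r$ is a sum of inverse squares of the distances to lines through the origin of the $(X,Y)$-plane. Each of these lines is an axis of symmetry of every homogeneous part of $rQ$.

If $m=\frac12$, then $rQ=a+bX+cY$ with $(b,c)\ne0$, so there is at most one such line. If there is none, we have $V_5$. If there is one, we rotate it to $Y=0$ and obtain $V_6$.

It remains to exclude $m=2$. After a rotation and multiplication by a constant,
\[
Q=z+w+2\operatorname{Re}\big(c_1wz^{-1/2}+c_2z^{1/2}+c_3z^{-1/2}\big)+C(zw)^{-1/2}.
\]
For $w\to\infty$ with $z$ fixed this gives
\[
V=w\big(1+c_1z^{-1/2}\big)+\bar c_2w^{1/2}+\big(z+c_2z^{1/2}+c_3z^{-1/2}\big)+O\big(w^{-1/2}\big).
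\]
Suppose $c_1\ne0$. Rescale $w$, and compare $V$ with its limit $U_0=w(1+c_1z^{-1/2})$. Lemma~\ref{flat} applies near $Z=0$, with $Z=(z^{1/2}+c_1)^2$ and $W=w^2$. If $c_2\ne0$, the second term produces the pair $(\frac12,\frac34)$. If $c_2=0$, the third term produces $(\frac32,\frac12)$, because its integral in $z$ contains $-2c_1Z^{3/2}$. Neither pair is admissible, so $c_1=0$.

By (R4), with $\sigma$ close to $\tau$, the first branched exponent at infinity must now be $(\frac12,1)$. Thus $c_2=0$ and $c_3\ne0$. So
\[
rQ=2\big(X^4-Y^4\big)+b_1X+b_2Y+C,
\]
with $b_1$, $b_2$ real and not both zero. There is at most one mirror in the $(X,Y)$-plane, and it is a coordinate axis. Interchanging $X$, $Y$ and changing the sign of $V$ if necessary, we have $r(V-E)=A(X)-B(Y)$, where
\[
A=2X^4-EX^2+b_1X,\qquad B=2Y^4+EY^2-b_2Y-C-\frac c{Y^2}.
\]
The trajectories of energy $E$ satisfy
\begin{equation}\label{sep}
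\frac{dX}{\sqrt{\ell-A(X)}}=\frac{dY}{\sqrt{B(Y)-\ell}},\qquad \ell=\mathrm{const}.
\end{equation}
As $E\to+\infty$, $A$ has the critical value $\ell=-\frac18E^2+\frac12b_1\sqrt E+O(1)$. The critical values of $B$ are $-\frac18E^2\pm\frac i2b_2\sqrt E+O(1)$, together with others of size $O(\sqrt E)$. So for large $E$ this $\ell$ is not a critical value of $B$. The left side of (\ref{sep}) then has a pole on its compact Riemann surface, while the right side is holomorphic everywhere on its own. Two such differentials cannot have the same pullback to an algebraic curve. This contradicts $V\in\mathcal P$, and the proof of Theorem~\ref{main} is complete.\qed

\section{Discussion and conclusions}

We have classified the real analytic potentials in the plane that are quantum superintegrable for all values of $\hbar$, at all orders at once. Separation of variables, which was a hypothesis in the earlier classifications at higher order, is here a conclusion. So is the rationality of $k$.

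Exact solvability can be read off from the list. For $a\ne0$ the systems $V_1$ and $V_3$ have eigenfunctions built from Laguerre and Jacobi polynomials, with energies linear in the quantum numbers \cite{TTW09,KKM11}. For $V_4$, $V_5$ and $V_6$, multiplication of the eigenvalue equation by $r$ gives, at nonzero energy, the equation for $V_3$ or for a translate of $V_1$ in the $(X,Y)$-plane. This is the sense in which potentials of Coulomb type are exactly solvable in \cite{TTW01}. The remaining cases have no confining term, and are solved by Airy, Bessel and Gauss hypergeometric functions. Thus the conjecture of \cite{TTW01,TLW} holds in the plane, with independence of $\hbar$ understood as in Theorem~\ref{main}. The hypothesis of the recurrence method of \cite{KKM11}, that the separated solutions are of hypergeometric type, is also automatic in this class.

For every other potential, and every bound on the order, only finitely many couplings are superintegrable. This accounts for the fixed powers of $\hbar$ in the Painlev\'e potentials and in the nonseparable example of \cite{PW11}. The theorem does not classify these exceptional systems.

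Sections~\ref{coupling} and~\ref{algebraic} use reality only to exclude potentials that depend on a single null coordinate, but the later sections depend on it in an essential way. The classification of complex potentials, and of potentials on curved surfaces, remains open.

\end{document}
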